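\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem*{known}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\let\phi\varphi
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\tE}{\tilde{\mathscr{E}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\Bez}{Bez}

\begin{document}
\title{Local Hamiltonian structures on Kupershmidt deformations\\
of nonlocal bi-Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
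\maketitle

\begin{abstract}
We prove that the Kupershmidt deformation turns nonlocal Hamiltonian
structures into local ones. Consider an evolution system in one space
variable that is bi-Hamiltonian with respect to two rational
pseudodifferential operators. Their nonlocal parts determine a polynomial
$m$. The deformation with $N$ sources, placed at regular points of the
pencil, has a local Hamiltonian bivector for every multiple of $m$ of degree
at most $N+1$. These bivectors are compatible, and Magri hierarchies lift to
the deformation. In particular, the Kupershmidt deformations of the mKdV and
NLS equations have local bi-Hamiltonian structures, and the
Krichever--Novikov equation with $N$ sources has $N$ compatible local
Hamiltonian structures.

\medskip\noindent
\textbf{Keywords:} Kupershmidt deformation, nonlocal Hamiltonian operators,
Dirac structures, variational Schouten bracket, conservation laws.

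\noindent\textbf{MSC:} 37K05, 37K10, 35Q53.
\end{abstract}

\section{Introduction}

The sixth-order equation
\begin{equation}\label{kdv6}
 (D_x^3+8u_xD_x+4u_{xx})(u_t+u_{xxx}+6u_x^2)=0,
\end{equation}
known as KdV6, was found in \cite{KKSST} by Painlev\'e analysis. Kupershmidt
\cite{Ku} saw in it an instance of a general construction. If $F=u_t-f=0$ is
bi-Hamiltonian with operators $A_1$ and $A_2$, one adds an unknown $w$ and
considers
\begin{equation}\label{kup}
 F=A_1w,\qquad A_2w=0.
\end{equation}
He showed that the densities of a Magri hierarchy stay conserved, and
conjectured that \eqref{kup} is integrable. Since \eqref{kup} is not an
evolution system, its Hamiltonian structures have to be sought among the
variational bivectors of \cite{HSGP}. For evolution systems, the main result
of \cite{KKVV} reads as follows.

\begin{known}[Kersten, Krasil'shchik, Verbovetsky, Vitolo]
If $A_1$ and $A_2$ are differential operators, then \eqref{kup} has two
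compatible Hamiltonian bivectors, and a Magri hierarchy of $F=0$ yields a
Magri hierarchy of \eqref{kup}.
\end{known}

Yao and Zeng \cite{YZ10} proposed a version of \eqref{kup} with several
sources. For particular equations with sources, bi-Hamiltonian structures
have been found by taking $x$ as the evolution variable
\cite{Bl,YZ08,YZ10}. These constructions also start from two differential
operators. This is a serious restriction: the standard pairs of the mKdV and
NLS equations contain a nonlocal operator, and for the Krichever--Novikov
equation both operators are nonlocal. Some deformations of such equations
are known through their Lax pairs, see for instance \cite{KSN}. How to treat
nonlocal pairs in general was left as an open problem in \cite{YHWZ}, with
mKdV as the example.

Here we allow $A_1$ and $A_2$ to be rational operators in the sense of De
Sole and Kac \cite{DK}. One might expect only nonlocal structures on the
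deformation, but the sources absorb the nonlocality. We attach to the pencil
$A_1-\lambda A_2$ a polynomial $m(\lambda)$ that does not depend on the number
$N$ of sources. To each polynomial $s$ of degree at most $N+1$ we attach a
linear problem on the deformation, and we show that it has a \emph{local}
solution $\Pi_s$ exactly when $m$ divides $s$. The $\Pi_s$ are compatible
Hamiltonian bivectors. If the recursion operator is transcendental and
$\deg m\le N+1$, they span a space of dimension
\[
 N+2-\deg m
\]
(Theorem~\ref{main}). Magri hierarchies lift (Theorem~\ref{magri}). If only
$A_2$ is nonlocal, then $m=\lambda$, so the theorem quoted above remains true,
with local bivectors, for every nondegenerate rational $A_2$. If both
operators are nonlocal, then $\deg m$ sources suffice to produce a local
bi-Hamiltonian system.

We treat evolution systems in one space variable, the setting of \cite{DK},
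and we assume that the sources sit at regular points of the pencil
(Section~\ref{pencils}). The non-evolution and multidimensional initial
equations admitted in \cite{KKVV} are not considered.

The proof uses Dorfman's Dirac structures \cite{Do} and the $\ell^*$-covering
of \cite{HSGP}. Indexing compatible brackets by polynomials in the spectral
parameter is familiar from Lax equations \cite{RS}, and the off-shell
identities of Lemma~\ref{single} are of the kind met in the theory of
Lagrange anchors \cite{KLS}. What is new is that the resulting structures
descend to local bivectors, together with the criterion for this.

\section{Preliminaries}

\paragraph{Functions and operators.}
The independent variables are $x$ and $t$, the unknown is
$u=(u^1,\dots,u^n)$, and $D=D_x$. We fix a field $\cK$ of functions, each
depending on finitely many of $x,u,u_x,u_{xx},\dots$. It contains these
variables, is closed under partial derivatives, and has $\CC$ as its field
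of constants. Rational functions are an example. Functions on jets are
polynomials over $\cK$ in the remaining jet coordinates, including those of
any further unknowns. Geometrically, we work on the dense open set where
finitely many denominators are nonzero.

An operator is \emph{local} if it is a matrix differential operator in $D$
and $D_t$. The arguments of an operator are treated as independent
differential variables. We write $\la\cdot,\cdot\ra$ for the sum of products
of components, ${}^*$ for the adjoint, and $\sim$ for equality modulo total
divergences. The evolutionary derivation with generating function $\xi$ is
$\Ev_\xi$, and $\ell_f(\xi)=\Ev_\xi f$. Applying $\Ev_\xi$ to the coefficients
of an operator $Z$ gives an operator $\dot Z_\xi$, and we put
$\ell_{Z,\eps}(\xi)=\dot Z_\xi\eps$.

Let $\cD=\cK[D]$, and let $\cD^n$ be the left module of rows. A square matrix
$E$ over $\cD$ is \emph{nondegenerate} if it is invertible over the skew
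field of fractions. Left multiplication by an invertible matrix over $\cD$
then makes $E$ upper triangular with monic diagonal entries. The sum $\deg E$
of their orders is the dimension over $\cK$ of the quotient of the module of
rows by the rows of $E$. It is additive on block triangular matrices, and
$\deg E^*=\deg E$; see \cite{CDK}. A nondegenerate factor can be cancelled
from an identity between local operators.

\paragraph{Systems in standard form.}
A system with vector unknowns $p,q$ is in \emph{standard form} if it reads
\[
 p_t=(\text{function of the $x$-jets of }p,q),\qquad
 Eq=(\text{function of the $x$-jets of }p),
\]
with $E$ nondegenerate over $\cD$. We shall meet such systems with $p=u$, and
also as linear systems over another equation. Make $E$ triangular, with
diagonal entries of orders $r_j$. Rank derivatives first by their order in
$t$, then by the unknown ($q^1>q^2>\dots>p$), and then by their order in $x$.
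The equations are then solved for their highest derivatives $p^j_t$ and
$D^{r_j}q^j$, one for each unknown. Hence a triangular change replaces the
jet coordinates by the total derivatives of the equations and the
\emph{internal coordinates}
\begin{equation}\label{internal}
 D^ip^j,\qquad D_t^iD^lq^j\quad(l<r_j).
\end{equation}
So a system $T=0$ in standard form is \emph{regular}: each function
vanishing on it has the form $\Delta(T)$ with $\Delta$ local, and
$\Delta(T)=0$ implies that $\Delta$ vanishes on the system. Likewise, a
linear system $K\eps=0$ in standard form is \emph{normal}: $\Delta K=0$
implies $\Delta=0$.

\paragraph{Variational bivectors.}
Let $Y$ be a local operator taking a parameter $\eps$ to a generating
function, and let $C$ be a bilinear local operator on the parameters. For a
local operator $Z$ acting on $\eps$, put
\begin{equation}\label{partial}
 \partial Z(\eps,\eps')=\dot Z_{Y\eps}\eps'-\dot Z_{Y\eps'}\eps
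 -Z\bigl(C(\eps,\eps')\bigr).
\end{equation}

Let $T=0$ be a regular equation whose linearization $\ell$ and its adjoint
are normal. Following \cite{HSGP,KKVV}, a \emph{variational bivector} is a
local operator $\Pi$ with $\ell\Pi=\Pi^*\ell^*$ on the equation, taken modulo
operators $\square\ell^*$ with $\square=\square^*$. Extend $\Pi$ to the jet
space. By regularity there is a bilinear operator $C^\Pi$ such that
\begin{equation}\label{CPi}
 \la\ell\Pi\psi,\psi'\ra-\la\ell\Pi\psi',\psi\ra\sim\la T,C^\Pi(\psi,\psi')\ra .
\end{equation}
In \cite{KKVV} it is denoted by $-B^*$. The formula given there for the
Schouten bracket becomes $[\![\Pi,\Pi]\!]=-2\,\partial^\Pi\Pi$, where
$\partial^\Pi$ is \eqref{partial} for $(Y,C)=(\Pi,C^\Pi)$. The bivector is
\emph{Hamiltonian} if this expression vanishes on the equation modulo
$\ell^*\psi$ and $\ell^*\psi'$. Hamiltonian bivectors are \emph{compatible} if
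their linear combinations are Hamiltonian.

\section{Rational Hamiltonian pencils}\label{pencils}

Write the two operators with a common denominator, $A_i=a_ib^{-1}$, where
$a_1,a_2,b$ are $n\times n$ matrices over $\cD$ and $b$ is nondegenerate. Put
$a(\lambda)=a_1-\lambda a_2$ and $a(\infty)=a_2$.

\begin{definition}
A point $\nu\in\CC\cup\{\infty\}$ is \emph{regular} if $a(\nu)$ is
nondegenerate and the fraction $a(\nu)b^{-1}$ is minimal, that is,
$\alpha\,a(\nu)+\gamma\,b=1$ for some matrices $\alpha,\gamma$ over $\cD$.
\end{definition}

We assume that $\infty$ is regular. If the pencil has a regular point at all,
this is achieved by a change of its basis. When $A_1$ is local and $A_2$ is
nondegenerate, it suffices to take a minimal fraction $A_2=a_2b^{-1}$ and
$a_1=A_1b$. Looking at the leading coefficient, we see that a polynomial
$\zeta(\lambda)$ with entries in any $\cD$-module satisfies
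\begin{equation}\label{bezout}
 a(\lambda)\zeta(\lambda)=0,\quad b\,\zeta(\lambda)=0
 \quad\Longrightarrow\quad\zeta(\lambda)=0 .
\end{equation}

A minimal fraction $A=ab^{-1}$ is \emph{Hamiltonian} if $a^*b+b^*a=0$ and the
pair
\begin{equation}\label{courant}
 \begin{aligned}
 P&=\dot a_{a\eps}\eps'-\dot a_{a\eps'}\eps,\\
 Q&=\dot b_{a\eps}\eps'-\dot b_{a\eps'}\eps
   +\ell^*_{a,\eps}(b\eps')+\ell^*_{b,\eps}(a\eps')
 \end{aligned}
\end{equation}
satisfies $b^*P+a^*Q=0$. This says that the graph of $A$ is a Dirac structure
\cite{Do}, and it is equivalent to the Jacobi identity for the nonlocal
bracket \cite[Sect.~6]{DK}. The equation $u_t=f$, with $f\in\cK^n$,
\emph{preserves} $A$ if $\dot A_f=\ell_fA+A\ell_f^*$. This means that
\begin{equation}\label{flow}
 P=\dot a_f-\ell_fa,\qquad Q=\dot b_f+\ell_f^*b
\end{equation}
satisfy $b^*P+a^*Q=0$ as well, and it holds when the equation is Hamiltonian
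with respect to $A$. From now on the operators $A_1-\lambda A_2$ are
Hamiltonian and are preserved by $F=u_t-f=0$.

To measure the nonlocality, consider the modules
\[
 M=\cD^n/\cD^nb^*,\qquad M'=\cD^n/\cD^nb,
\]
both of dimension $\deg b$ over $\cK$. Since $b^*a_i=-a_i^*b$, the rule
$h\mapsto ha_i$ defines homomorphisms $\bar a_i\colon M\to M'$. The fraction
$a(\nu)b^{-1}$ is minimal exactly when $\bar a(\nu)$ is onto, and hence
bijective.

\begin{definition}
Let $\rho=\bar a_2^{-1}\circ\bar a_1\colon M\to M$. The \emph{nonlocality
polynomial} $m(\lambda)$ of the pencil is the minimal polynomial of $\rho$
over $\cK$. If $M=0$, then $m=1$.
\end{definition}

The map $\rho$ commutes with $D$. Differentiating the coefficients of $m$
therefore gives a polynomial of lower degree that annihilates $\rho$, so
$m\in\CC[\lambda]$. As $\bar a(\nu)=\bar a_2(\rho-\nu)$, the fraction at $\nu$
is minimal exactly when $m(\nu)\ne0$. Also, $a_2^{-1}a_1$ has finitely many
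eigenvalues in $\CC$. Thus all but finitely many points are regular.

\begin{lemma}\label{structure}
There are a bilinear operator $C(\lambda)$, of degree at most one in
$\lambda$, and a matrix $\nabla$ over $\cD$ such that, for
$a=a(\lambda)$, the pair \eqref{courant} equals
$(aC(\eps,\eps'),bC(\eps,\eps'))$ and the pair \eqref{flow} equals
$(a\nabla,b\nabla)$.
\end{lemma}

\begin{proof}
Let $\lambda$ be regular and $\alpha a+\gamma b=1$. If $b^*P+a^*Q=0$, put
$Z=\alpha P+\gamma Q$. The pair $(P-aZ,Q-bZ)$ is annihilated by the first
factor in
\[
 \begin{pmatrix}\alpha&\gamma\\ b^*&a^*\end{pmatrix}
 \begin{pmatrix}a&1\\ b&0\end{pmatrix}
 =\begin{pmatrix}1&\alpha\\ 0&b^*\end{pmatrix}.
\]
This factor is nondegenerate, so $(P,Q)=(aZ,bZ)$. The equality $bZ=Q$
determines $Z$. Now $Q$ has degree at most one in $\lambda$ in
\eqref{courant}, and degree zero in \eqref{flow}. The same is therefore true
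of $Z$, and the identities extend to all $\lambda$.
\end{proof}

We next study one member of the pencil. Fix a regular $\lambda\in\CC$ and a
constant $c$, and write $a=a(\lambda)$, $C=C(\lambda)$. On the jets of $u$ and
of a new $n$-vector $z$, define
\begin{equation}\label{data}
 \begin{gathered}
 T=cF-az,\qquad L=c\,\ell_F-\ell_{a,z},\qquad
 \beta=\ell_{b,z}-\ell_{b,z}^*,\\
 G=c(D_t+\nabla)+C(z,\cdot),\qquad Y\eps=(a\eps,G\eps),\qquad
 S(\eps)=\la T,b\eps\ra,\\
 \omega\bigl((\xi,\zeta),(\xi',\zeta')\bigr)
 =\la b\zeta,\xi'\ra-\la\xi,b\zeta'\ra-\la\xi,\beta\xi'\ra .
 \end{gathered}
\end{equation}
The form $\omega$ is skew-symmetric modulo divergences. Let $\partial$ be
given by \eqref{partial} for this $Y$ and $C$. In $\dot a_T$, $\dot b_T$ and
$\dot C_T$ we regard $T$ as a variation of $u$.

\begin{lemma}\label{single}
The following identities hold on the jet space, for any $\eta=(\xi,\zeta)$:
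\begin{align}
 \Ev_{Y\eps}T&=La\eps-aG\eps=\dot a_T\eps,\label{s1}\\
 bG\eps+\beta a\eps&=-L^*b\eps-\dot b_T\eps,\label{s2}\\
 \partial Y&=(0,-\dot C_T),\label{s3}\\
 \Ev_\eta S(\eps)&\sim\omega(\eta,Y\eps)+\la T,\dot b_\xi\eps\ra
   -\la\xi,\dot b_T\eps\ra,\label{s4}\\
 \partial S(\eps,\eps')&\sim\omega(Y\eps,Y\eps').\label{s5}
\end{align}
\end{lemma}

\begin{proof}
Lemma~\ref{structure} gives
\begin{align*}
 \ell_Fa&=\dot a_F+a(D_t+\nabla),&
 \ell_{a,z}(a\eps)&=\dot a_{az}\eps-aC(z,\eps),\\
 \ell_F^*b&=-\dot b_F-b(D_t+\nabla),&
 \ell^*_{a,z}(b\eps)&=bC(z,\eps)-\dot b_{az}\eps+\beta a\eps .
\end{align*}
The first line yields \eqref{s1} and the second yields \eqref{s2}.

The $u$-component of $\partial Y$ vanishes by Lemma~\ref{structure}. Apply
$\partial$ to \eqref{s1}. On the left we get $\ell_T(\partial Y)$, which is
$-a$ applied to the $z$-component of $\partial Y$. On the right, \eqref{s1}
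and the symmetry of second derivatives give
\[
 \Ev_T(\dot a_{a\eps}\eps'-\dot a_{a\eps'}\eps)-\dot a_TC(\eps,\eps')
 =a\dot C_T(\eps,\eps').
\]
Cancelling $a$ proves \eqref{s3}.

We have $\Ev_\eta S(\eps)=\la L\xi-a\zeta,b\eps\ra+\la T,\dot b_\xi\eps\ra$.
Integration by parts, \eqref{s2} and $a^*b=-b^*a$ give \eqref{s4}. By
\eqref{s4} and \eqref{courant},
\[
 \partial S\sim2\omega(Y\eps,Y\eps')-\la\dot a_T\eps,b\eps'\ra
 -\la a\eps,\dot b_T\eps'\ra .
\]
Substituting \eqref{s2} and then \eqref{s1} in the term $\la bG\eps,a\eps'\ra$
of $\omega$, we find
\[
 \omega(Y\eps,Y\eps')\sim-\la b\eps,\dot a_T\eps'\ra-\la\dot b_T\eps,a\eps'\ra .
\]
Hence $\partial S-\omega(Y\eps,Y\eps')\sim
-\la\eps,\Ev_T(a^*b+b^*a)\eps'\ra=0$.
\end{proof}

\section{The Kupershmidt deformation}

Fix $N\ge1$ and a nonzero polynomial $d(\lambda)=\sum d_k\lambda^k$ of degree
less than $N$. The \emph{spectral points} are the roots of $d$, with their
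multiplicities, and $\infty$, with multiplicity $N-\deg d$.
\emph{We assume that all spectral points are regular.} In particular,
$d(\rho)$ is invertible. Introduce unknown $n$-vectors $v_0,\dots,v_{N-1}$ and
put $v(\lambda)=\sum v_k\lambda^k$.

\begin{definition}
The \emph{Kupershmidt deformation with $N$ sources} is the system $\tE$ given
by the coefficients $T_0,\dots,T_N$ of
\begin{equation}\label{def}
 T(\lambda)=d(\lambda)F-a(\lambda)v(\lambda)=0 .
\end{equation}
\end{definition}

For $N=1$ and $d=1$ this is \eqref{kup} with $w=bv_0$. If $d$ has $N-1$ simple
nonzero roots $\nu_j$, the partial fractions of $v/d$ turn \eqref{def} into
\[
 F=A_1(w_0+\dots+w_{N-1}),\qquad A_2w_0=0,\qquad(A_1-\nu_jA_2)w_j=0,
\]
which is the form proposed in \cite{YZ10}. Multiple spectral points give
higher-order deformations.

Let $L(\lambda)$, $G(\lambda)$, $\beta(\lambda)$ be the operators \eqref{data}
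for $c=d(\lambda)$ and $z=v(\lambda)$. They are polynomials in $\lambda$ of
degrees at most $N$, $N$ and $N-1$. The linearization of $\tE$ is
\[
 \ell(\xi,\zeta)=L(\lambda)\xi-a(\lambda)\zeta(\lambda).
\]
For a sequence $\psi=(\psi_0,\dots,\psi_N)$ and a polynomial
$\theta=\sum\theta_k\mu^k$ with operator coefficients, write
$\psi[\theta]=\sum\theta_k\psi_k$. The system $\ell^*\psi=0$ reads
\begin{equation}\label{cot}
 \psi[L^*]=0,\qquad a_1^*\psi_k=a_2^*\psi_{k+1}\quad(0\le k<N).
\end{equation}
We also need a system $K\eps=0$ for $\eps=(\eps_0,\dots,\eps_N)$:
\begin{equation}\label{cov}
 \Gamma:=\eps[G]=0,\qquad R_k:=a_1\eps_k-a_2\eps_{k+1}=0\quad(0\le k<N).
\end{equation}
By \eqref{s2}, on $\tE$ we have
\begin{equation}\label{J}
 \ell^*b=JK,\qquad
 J(\Gamma,R)=\Bigl(-b\Gamma-\sum_k\beta_kR_k,\ b^*R_0,\dots,b^*R_{N-1}\Bigr).
\end{equation}
So $\psi_k=b\eps_k$ maps solutions of \eqref{cov} to solutions of \eqref{cot}.

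\begin{lemma}\label{standard}
The system $\tE$, its linearization, and the systems \eqref{cot} and
\eqref{cov} can be put in standard form by linear changes with constant
coefficients. For the last two, $p=\psi[d]$ and $p=\eps[d]$, and the matrices
$E$ have equal degrees.
\end{lemma}

\begin{proof}
Take the Taylor coefficients at the roots of $d$, as many as the
multiplicity, together with the top $N-\deg d$ coefficients. They are
coordinates both on the polynomials of degree less than $N$ and on the
polynomials of degree at most $N$ modulo $\CC d$. In these coordinates the
operator $E\colon v\mapsto a(\lambda)v(\lambda)\bmod\CC d$ is block
triangular. Its diagonal blocks are $\pm a(\nu)$, where $\nu$ runs over the
spectral points, so it is nondegenerate.

Now $\tE$ consists of $Ev=0$ and $T(\lambda_0)=0$, for any $\lambda_0$ with
$d(\lambda_0)\ne0$, and the latter equation is solved for $u_t$. The
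linearization has the same shape. The first equations of \eqref{cot} and
\eqref{cov} are solved for $D_t\psi[d]$ and $D_t\eps[d]$. The other equations
act on the remaining $N$ components by the block transpose of $E$, with the
blocks replaced by their adjoints in the case of \eqref{cot}.
\end{proof}

Let $\cA$ be the algebra of functions on $\tE$. Let $V_\psi$ and $V_\eps$ be
the $\cA$-modules of linear differential expressions in $\psi$ modulo
\eqref{cot} and in $\eps$ modulo \eqref{cov}. Let $V^0_\psi$ and $V^0_\eps$ be
the $\cD$-modules of expressions with $x$-derivatives only and coefficients
in $\cK$, modulo the second groups of equations in \eqref{cot} and
\eqref{cov}. For $s=\sum s_k\lambda^k$ of degree at most $N+1$, put
\[
 \phi_0=a_2\eps_0,\qquad\phi_{k+1}=a_1\eps_k,\qquad\phi[s]=\sum s_k\phi_k .
\]

\begin{lemma}\label{modules}
The substitution $\psi=b\eps$ embeds $V^0_\psi$ in $V^0_\eps$, and it embeds
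$V_\psi$ in $V_\eps$ as a direct summand over $\cA$. The following are
equivalent: the components of $\phi[s]$ lie in $V_\psi$; they lie in
$V^0_\psi$; $m$ divides $s$.
\end{lemma}

\begin{proof}
The cokernel of $V^0_\psi\to V^0_\eps$ is the quotient of $(M')^{N+1}$ by the
relations $ha_1\eps_k=ha_2\eps_{k+1}$, $h\in\cD^n$. Identify each copy of $M'$
with $M$ by means of $\bar a_2$. The relations then express the copy $k+1$
through the copy $k$ by means of $\rho$. So the cokernel is $M$, and
\begin{equation}\label{class}
 h\phi[s]\longmapsto s(\rho)h .
\end{equation}

By Lemma~\ref{standard}, the $x$-derivatives of $\psi[d]$ and $\eps[d]$ span
free $\cD$-submodules of $V^0_\psi$ and $V^0_\eps$. The two quotients have the
same finite dimension. By \eqref{class}, the induced map between them has
cokernel $M/d(\rho)M=0$, so it is bijective. The map between the free
submodules is multiplication by $b$, which is injective. Hence
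$V^0_\psi\subset V^0_\eps$, and the same elements $q_1,q_2,\dots$ of
$V^0_\psi$ give bases of both quotients.

A triangular change of the coordinates \eqref{internal} now shows that
\begin{equation}\label{basis}
 V_\bullet=(\cA\otimes_\cK V^0_\bullet)\oplus
 \bigoplus_{i\ge1,\ j}\cA\,D_t^iq_j,\qquad\bullet=\psi,\eps .
\end{equation}
All the claims follow from \eqref{class} and \eqref{basis}.
\end{proof}

\begin{lemma}\label{rigid}
Suppose that $(\xi,\zeta)$ has components in $V_\eps$ and satisfies
\begin{equation}\label{hom}
 b^*\xi=0,\qquad b\zeta(\lambda)+\beta(\lambda)\xi=0,\qquad\ell(\xi,\zeta)=0 .
\end{equation}
Then $(\xi,\zeta)=0$.
\end{lemma}

\begin{proof}
Let $W$ be the $\cA[D]$-module generated by the components of $\xi$. It is
finitely generated over $\cA$, because $b^*\xi=0$. In $V_\eps/W$ we have
$b^*D_t\xi=0$, $b\zeta(\lambda)=0$ and
$d(\lambda)D_t\xi=a(\lambda)\zeta(\lambda)$. So $h\mapsto hD_t\xi$ and
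$h\mapsto h\zeta(\lambda)$ define maps $\tau\colon M\to V_\eps/W$ and
$\bar\zeta(\lambda)\colon M'\to V_\eps/W$ with
\[
 d(\lambda)\tau=\bar\zeta(\lambda)\bar a_2(\rho-\lambda).
\]
Multiply the coefficient of $\lambda^k$ by $\rho^k$ on the right and add. This
gives $\tau d(\rho)=0$, so $\tau=0$. Thus $W$ is stable under $D_t$.

The elements of $W$ involve only finitely many of the basis vectors
$D^i\eps[d]$ and $D_t^iq_j$, $i\ge0$. The vector $D_tD^i\eps[d]$ contains no
$t$-derivatives of the $q_j$. If some $D_t^iq_j$ occurred in $W$, with $i$
maximal, then applying $D_t$ would make $D_t^{i+1}q_j$ occur. So no
$D_t^iq_j$ occurs. The same argument with $D$ excludes the $D^i\eps[d]$. Hence
$W=0$ and $\xi=0$, and then $\zeta=0$ by \eqref{bezout}.
\end{proof}

For a polynomial $\theta$ of degree at most $N+1$, the Bezoutian
\[
 \Bez_s\theta(\lambda,\mu)
 =\frac{\theta(\lambda)s(\mu)-s(\lambda)\theta(\mu)}{\mu-\lambda}
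\]
has degree at most $N$ in each variable. The bivector $\Pi_s$ will be defined
by the following linear problem for $(\xi,\zeta)=\Pi_s\psi$, where $\psi$ is
subject to \eqref{cot}:
\begin{equation}\label{problem}
 \begin{gathered}
 b^*\xi=-s_0a_2^*\psi_0-\sum_{k=0}^Ns_{k+1}a_1^*\psi_k,\\
 b\zeta(\lambda)+\beta(\lambda)\xi=-\psi\bigl[\Bez_sL^*(\lambda,\cdot)\bigr],
 \qquad\ell(\xi,\zeta)=0 .
 \end{gathered}
\end{equation}
The first equation is $\xi=s_0A_2\psi_0+\sum s_{k+1}A_1\psi_k$ with the
denominator cleared.

We first solve this problem in terms of $\eps$. The coefficient of
$\lambda^N$ in $\eps[\Bez_sG(\lambda,\cdot)]$ is $s_{N+1}\Gamma$. Define, on
the jet space,
\begin{align*}
 Y_s\eps&=\Bigl(\phi[s],\
   \eps\bigl[\Bez_sG(\lambda,\cdot)\bigr]-s_{N+1}\lambda^N\Gamma\Bigr),\\
 C_s(\eps,\eps')_i&=\sum_{k,l}\bigl(\Bez_s(\lambda^iC)\bigr)_{kl}(\eps_k,\eps'_l),
 \qquad S(\eps)=\sum_k\la T_k,b\eps_k\ra .
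\end{align*}
Here $0\le i\le N$, and $(\ )_{kl}$ is the coefficient of $\lambda^k\mu^l$.
Let $\partial_s$ be \eqref{partial} for $(Y_s,C_s)$. Let $I$ be the
differential ideal generated by $T$, $K\eps$ and $K\eps'$.

\begin{proposition}\label{cover}
For every $s$ of degree at most $N+1$:
\begin{enumerate}
\item[(a)] $Y_s\eps$ solves \eqref{problem} modulo $I$, with $\psi=b\eps$;
\item[(b)] the components of $\partial_sK$ and $\partial_sY_s$ lie in $I$;
\item[(c)] $\partial_sS\in I^2$ modulo divergences.
\end{enumerate}
\end{proposition}

\begin{proof}
All these expressions are linear or quadratic in $s$. So we may assume that
$s$ has $N+1$ distinct regular roots $\nu_0,\dots,\nu_N$. Put
$\sigma_j=s'(\nu_j)$, and define $e_0,\dots,e_N$ by
$\eps[\theta]=\sum_j\theta(\nu_j)e_j$. Then
\begin{equation}\label{diag}
 \Bez_s\theta(\nu_j,\nu_k)=\delta_{jk}\,\sigma_j\theta(\nu_j).
\end{equation}

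Take the product of $N+1$ copies of the jet space of Lemma~\ref{single}. The
$j$-th copy has unknowns $u^{(j)},z^{(j)}$, parameter $e_j$, and constants
$\lambda=\nu_j$, $c=d(\nu_j)$. We mark its objects by $(j)$ and put
\[
 Y^\times=(\sigma_jY^{(j)})_j,\quad C^\times=(\sigma_jC^{(j)})_j,\quad
 S^\times=\sum_jS^{(j)},\quad\omega^\times=\sum_j\sigma_j^{-1}\omega^{(j)} .
\]
Embed the jets of $(u,v)$ in the product by $u^{(j)}=u$ and
$z^{(j)}=v(\nu_j)$. We have $\sum_j\nu_j^k/\sigma_j=0$ for $k<N$, so the image
$\cL$ is given by
\[
 u^{(0)}=\dots=u^{(N)},\qquad\sum_j\sigma_j^{-1}z^{(j)}=0 .
\]
On $\cL$ we have $T^{(j)}=T(\nu_j)$ and $S^\times=S$, and \eqref{diag} gives
$C^\times=C_s$. We use three facts.

(i) The linear forms $\sum\sigma_j^{-1}z^{(j)}$ and
$\sum\sigma_j^{-1}\nu_j^ku^{(j)}$, $k<N$, vanish on $\cL$. They take
$Y^\times\eps$ to $\Gamma$ and $R_k$.

(ii) On $\cL$, the difference $Y^\perp=Y^\times-Y_s$ is a combination of
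$\Gamma$ and the $R_k$ with constant coefficients. Its $z^{(j)}$-component is
$s_{N+1}\nu_j^N\Gamma$, by \eqref{diag}. Its $u^{(j)}$-component is
$a(\nu_j)\eps[s/(\mu-\nu_j)]-\phi[s]$, and here we use
$\phi_{k+1}-\nu_j\phi_k=a(\nu_j)\eps_k-\nu_jR_{k-1}$, with $R_{-1}=0$.

(iii) The form $\omega^\times$ vanishes on pairs of vectors tangent to $\cL$,
because $\beta$ is linear in $z$.

The first equation of \eqref{problem} follows from $b^*a_i=-a_i^*b$. The other
two have degree at most $N$ in $\lambda$. At $\lambda=\nu_j$ they follow from
(ii), \eqref{s2} and \eqref{s1}. This proves (a).

By (ii), for any operator $Z$ on the product we have
$\partial_s(Z|_\cL)=(\partial^\times Z)|_\cL$ modulo $I$. For $Z=Y^\times$,
identity \eqref{s3} gives $\partial_s(Y^\times|_\cL)\in I$. Then
$\partial_sK\in I$ by (i), and $\partial_sY^\perp\in I$ by (ii). This proves
(b).

Finally, on $\cL$,
\[
 \partial_sS=\partial^\times S^\times-\Ev_{Y^\perp\eps}S^\times(\eps')
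 +\Ev_{Y^\perp\eps'}S^\times(\eps).
\]
Apply \eqref{s5} and \eqref{s4}. The last two terms of \eqref{s4} contribute
products of $Y^\perp$ and $T$, which lie in $I^2$. So, modulo $I^2$,
\begin{align*}
 \partial_sS&\sim\omega^\times(Y^\times\eps,Y^\times\eps')
 -\omega^\times(Y^\perp\eps,Y^\times\eps')
 -\omega^\times(Y^\times\eps,Y^\perp\eps')\\
 &=\omega^\times(Y_s\eps,Y_s\eps')-\omega^\times(Y^\perp\eps,Y^\perp\eps').
\end{align*}
The first term vanishes by (iii), and the second lies in $I^2$ by (ii).
\end{proof}

\begin{theorem}\label{main}
Let $u_t=f$ preserve a rational Hamiltonian pencil with nonlocality polynomial
$m$, and let $\tE$ be its deformation with $N$ sources at regular spectral
points. Let $s$ be a polynomial of degree at most $N+1$.
\begin{enumerate}
\item Problem \eqref{problem} has a solution $\Pi_s\psi$, with $\Pi_s$ a local
operator on $\tE$, if and only if $m$ divides $s$.
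\item In this case $\Pi_s$ can be chosen to be a variational bivector. This
bivector is unique and depends linearly on $s$.
\item The bivectors $\Pi_s$ are Hamiltonian and compatible.
\item If $\Pi_s$ is trivial, then $s(A_1A_2^{-1})=0$.
\end{enumerate}
Thus, if $\deg m\le N+1$ and $A_1A_2^{-1}$ is transcendental over $\CC$, then
$\tE$ has $N+2-\deg m$ linearly independent compatible local Hamiltonian
structures.
\end{theorem}

\begin{proof}
We write $Y=Y_s$ and $\partial=\partial_s$.

\emph{Locality.} By Proposition~\ref{cover}(a) and Lemma~\ref{rigid}, $Y\eps$
is the only solution of \eqref{problem} in $V_\eps$. So a local solution
exists exactly when the components of $Y\eps=(\xi,\zeta)$ lie in $V_\psi$. For
$\xi$ this means that $m$ divides $s$, by Lemma~\ref{modules}. If so, the last
two equations of \eqref{problem} show that $b\zeta(\lambda)$ and
$a(\lambda)\zeta(\lambda)$ vanish in $V_\eps/V_\psi$. Then $\zeta$ vanishes
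there too, by \eqref{bezout}. This proves statement~1.

\emph{The bivector condition.} In this step we work on $\tE$. Let $\Pi^0$ be
a local solution, so that $Y=\Pi^0b+\Lambda K$ with $\Lambda$ local. Since
$\ell\Pi^0\psi=0$ in $V_\psi$, there is a local $\Delta$ with
\[
 \ell\Pi^0-\Pi^{0*}\ell^*=\Delta\ell^* .
\]
The left-hand side is skew-adjoint, so $\ell\Delta^*=-\Delta\ell^*$.

Proposition~\ref{cover}(c), restricted to $\tE$, says that
$b^*\ell Y-Y^*\ell^*b=K^*UK$ for some local $U$. Substitute
$Y=\Pi^0b+\Lambda K$ and use \eqref{J}. We get $b^*\Delta JK=K^*U'K$ with $U'$
local. Cancel $K$ by normality and take adjoints:
\[
 J^*\Delta^*b=U'^*K .
\]
By \eqref{J}, the equation $J^*(\xi,\zeta)=0$ consists of the first two
equations of \eqref{hom}. Moreover, $\ell\Delta^*b=-\Delta JK$. So
$\Delta^*b\eps$ solves \eqref{hom} in $V_\eps$, and it vanishes by
Lemma~\ref{rigid}. By Lemma~\ref{modules}, $\Delta^*=\square\ell^*$ for a local
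$\square$. Thus $\ell\Pi^0-\Pi^{0*}\ell^*=\ell\square^*\ell^*$, and this
operator is skew-adjoint. It follows that
\[
 \Pi=\Pi^0+\tfrac12\square\ell^*
\]
satisfies $\ell\Pi=\Pi^*\ell^*$. Any two solutions with this property differ
by some $\square'\ell^*$, and $\square'$ is self-adjoint by normality. This
proves statement~2.

\emph{The operator $C^\Pi$.} Extend $\Pi$ to the jet space and put
\[
 \chi=C^\Pi(b\eps,b\eps')+\partial b(\eps,\eps').
\]
We claim that $\chi\in I$. We have
\[
 \partial S=\la\ell Y\eps,b\eps'\ra-\la\ell Y\eps',b\eps\ra+\la T,\partial b\ra .
\]
Both $\Pi b\eps-Y\eps$ and $\ell^*b\eps'$ lie in $I$. So $Y$ may be replaced
here by $\Pi b$, modulo $I^2$ and divergences. By \eqref{CPi} and
Proposition~\ref{cover}(c), $\la T,\chi\ra$ lies in $I^2$ modulo divergences.
As it is bilinear in $\eps$ and $\eps'$, this means that
\[
 \la T,\chi-\chi_1\ra+\la U''K\eps,K\eps'\ra\sim0
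\]
for some $\chi_1\in I$ and some local $U''$. On $\tE$ this gives $K^*U''K=0$,
so $U''$ vanishes on $\tE$ by normality. The second term can therefore be
absorbed in the first, and $\la T,\chi-\chi_2\ra\sim0$ with $\chi_2\in I$.
Taking the adjoint with respect to $\eps'$ and using regularity, we see that
$\chi-\chi_2$ vanishes on $\tE$. This proves the claim.

\emph{The Jacobi identity.} By the claim, modulo $I$,
\begin{align*}
 \partial^\Pi\Pi(b\eps,b\eps')
 &=\dot\Pi_{Y\eps}b\eps'-\dot\Pi_{Y\eps'}b\eps+\Pi\,\partial b(\eps,\eps')\\
 &=\partial(\Pi b)=\partial Y+\partial(\Pi b-Y).
\end{align*}
The operator $\Pi b-Y$ is the sum of a left multiple of $K$ and an operator
vanishing on $\tE$. Since $\partial Y$, $\partial K$ and $\ell Y\eps$ lie in
$I$, so does the whole expression. Thus $[\![\Pi,\Pi]\!]$ vanishes in
$V_\eps\otimes_\cA V_\eps$. By Lemma~\ref{modules} it vanishes in
$V_\psi\otimes_\cA V_\psi$, that is, modulo $\ell^*\psi$ and $\ell^*\psi'$. So
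every $\Pi_s$ is Hamiltonian. Compatibility follows from linearity in $s$.

\emph{Nontriviality.} If $\Pi_s$ is trivial, then $\phi[s]=0$ in $V_\eps$, and
hence in $V^0_\eps$ by \eqref{basis}. The rational operators
$\eps_k=(a_2^{-1}a_1)^k$ satisfy $R_k=0$. Substituting them gives
$s(A_1A_2^{-1})a_2=0$.
\end{proof}

\begin{corollary}\label{onelocal}
Let $A_1$ be local, and let $A_2=a_2b^{-1}$ be a nondegenerate minimal
fraction, with $\alpha a_2+\gamma b=1$. Then $m$ divides $\lambda$, and the
Kupershmidt deformation \eqref{kup} has the compatible local Hamiltonian
bivectors $\Pi_\lambda$ and $\Pi_{\lambda^2}$. On solutions of \eqref{cot} they
act by
\[
 \Pi_\lambda\psi=Z\psi_0,\qquad\Pi_{\lambda^2}\psi=Z\psi_1,\qquad
 Z=\begin{pmatrix}A_1\\ -\alpha L_1A_1-\gamma(L_0^*+\beta A_1)\end{pmatrix}.
\]
\end{corollary}

\begin{proof}
Here $\bar a_1=0$. For $s=\lambda^{k+1}$, $k=0,1$, we have
$\xi=\phi_{k+1}=A_1\psi_k$. Then \eqref{problem} gives $a_2\zeta=-L_1\xi$ and
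$b\zeta=-L_0^*\psi_k-\beta\xi$, and $\zeta=\alpha a_2\zeta+\gamma b\zeta$.
\end{proof}

\begin{remark}
If $b=1$ and $N=1$, the two bivectors of \cite{KKVV} are
$\Pi_{\lambda+\lambda^2}$ and $\Pi_{1+\lambda}$, after a change of sign in the
second equation of $\tE$. The second of them has no local counterpart in
\eqref{problem} once $A_2$ is nonlocal. If $A_1$ is nonlocal too, the first
may be lost as well.
\end{remark}

We turn to conservation laws. By a \emph{Magri hierarchy} of $u_t=f$ we mean
conserved densities $H_i\in\cK$, indexed by an infinite interval of integers,
whose variational derivatives $\psi^i$ satisfy
\begin{equation}\label{chain}
 a_1^*\psi^i=a_2^*\psi^{i+1}.
\end{equation}
This is $A_1\psi^i=A_2\psi^{i+1}$ multiplied by $-b^*$. It holds for every
Lenard--Magri sequence in the sense of \cite{DK}.

\begin{theorem}\label{magri}
For a Magri hierarchy of $u_t=f$, the sequence
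$\tilde\psi^i=(\psi^i,\dots,\psi^{i+N})$ is the generating function of a
conservation law of $\tE$ with density $\sum_kd_kH_{i+k}$. If $m$ divides $s$
and $\deg s\le N$, then
\[
 \Pi_{\lambda s}\tilde\psi^i=\Pi_s\tilde\psi^{i+1}.
\]
If $N\ge\deg m$, these conservation laws are in involution with respect to
each bivector of Theorem~\ref{main}, and the corresponding symmetries commute.
\end{theorem}

\begin{proof}
Integrating by parts in $x$ and using \eqref{chain}, we get
\[
 \sum_k\la T_k,\psi^{i+k}\ra
 =\sum_kd_k\la F,\psi^{i+k}\ra+D(\cdots)
 =D_t\Bigl(\sum_kd_kH_{i+k}\Bigr)+D(\cdots).
\]
This is the first statement. In particular, $\tilde\psi^i$ solves \eqref{cot}.

Put $(\xi,\zeta)=\Pi_{\lambda s}\tilde\psi^i-\Pi_s\tilde\psi^{i+1}$. By
Lemma~\ref{modules}, the $u$-component of $\Pi_s$ acts on solutions of
\eqref{cot} as an operator $\Phi_s$ over $\cD$ with $\Phi_s(b\eps)=\phi[s]$ in
$V^0_\eps$. Apply the same lemma with $N+1$ in place of $N$ and the same $d$.
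The expressions $\Phi_{\lambda s}(\psi_0,\dots,\psi_N)$ and
$\Phi_s(\psi_1,\dots,\psi_{N+1})$ both map to $\sum s_k\phi_{k+1}$. So they
agree on every sequence satisfying \eqref{chain}, and $\xi=0$. Next,
\[
 \Bez_{\lambda s}L^*(\lambda,\mu)-\mu\Bez_sL^*(\lambda,\mu)=s(\lambda)L^*(\mu).
\]
Hence \eqref{problem} gives
$b\zeta(\lambda)=-s(\lambda)\tilde\psi^i[L^*]=0$ and
$a(\lambda)\zeta(\lambda)=0$. By \eqref{bezout}, $\zeta=0$.

Thus the $\tilde\psi^i$ form a Magri hierarchy for each local pair
$(\Pi_{\lambda s},\Pi_s)$. The usual Magri argument \cite[Sect.~3]{KKVV} shows
that they are in involution with respect to both members of the pair. If
$N\ge\deg m$, these pairs span all the bivectors of Theorem~\ref{main}. The
Hamiltonian symmetries of conservation laws in involution commute.
\end{proof}

\section{Examples}

For weakly nonlocal operators \cite{MN}, the polynomial $m$ can be read off
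from the nonlocal terms.

\begin{proposition}\label{weak}
Let $A_i=A_i^0+Xg_iD^{-1}X^{\mathsf T}$. Here $A_i^0$ is local, $X$ is an
$n\times r$ matrix over $\cK$ whose columns are linearly independent over
$\CC$, and $g_1,g_2$ are constant symmetric matrices. Suppose that $A_2$ is
nondegenerate and $\det g_2\ne0$. Then there is a common denominator for which
$\infty$ is regular, and $m$ is the minimal polynomial of $g_1g_2^{-1}$.
\end{proposition}

\begin{proof}
By the Wronskian criterion, the rows $h(X)$, $h\in\cD^n$, fill $\cK^r$. So
the equations $Dy=0$, $Xy=0$ for an $r$-vector $y$ define the zero module.
Taking adjoints, we see that the matrix $(D,-X^{\mathsf T})$ has a right
inverse over $\cD$. The module generated by $y$ and $w$ with the relation
$Dy=X^{\mathsf T}w$ is therefore projective, and hence free of rank $n$.

In terms of a basis $v$ of this module, write $w=bv$ and $y=b_0v$. Then
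$Db_0=X^{\mathsf T}b$. The module $M'$ has the basis $y$ over $\cK$, so $b$ is
nondegenerate of degree $r$, and $a_i=A_i^0b+Xg_ib_0$. The adjoint of
$Db_0=X^{\mathsf T}b$ gives $b^*(X)=0$. Hence $h\mapsto h(X)$ identifies $M$
with $\cK^r$. Under these identifications $\bar a_i$ is right multiplication
by $g_i$.
\end{proof}

The proof shows that in this case $\tE$ is obtained by introducing, for each
source $w_k$, the potentials $y_k$ with $Dy_k=X^{\mathsf T}w_k$. In all the
examples below $A_1A_2^{-1}$ is transcendental. For $n=1$ this holds as soon
as $A_1$ and $A_2$ are not proportional, since a skew field has no zero
divisors. For NLS it holds because $A_2A_1^{-1}$ has order one and an
invertible leading coefficient.

\begin{example}[mKdV and NLS]
The equation $u_t=u_{xxx}+6u^2u_x$ has the pair $A_1=D$,
$A_2=D^3+4DuD^{-1}uD$. The NLS equation has a constant $A_1$ and a nonlocal
$A_2$ of order one, see \cite{DK}. In both cases $m=\lambda$. The deformation
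\eqref{kup} is thus locally bi-Hamiltonian, and the deformation with $N$
sources has $N+1$ compatible local Hamiltonian structures.
\end{example}

\begin{example}[Potential KdV]
For $u_t+u_{xxx}+6u_x^2=0$, the KdV pair becomes
\[
 A_1=D^{-1},\qquad A_2=D+4(u_xD^{-1}+D^{-1}u_x).
\]
Here $X=(1,u_x)$, and $g_1g_2^{-1}$ is nonzero with square zero. So
$m=\lambda^2$, and there are $N$ local structures. For $N=1$ the deformation
is equation \eqref{kdv6} itself.

The mechanism of Theorem~\ref{main} is visible in this case. One can take
\[
 b=Du_{xx}^{-1}D,\qquad a_1=u_{xx}^{-1}D,\qquad
 a_2=(D^2+8u_x)u_{xx}^{-1}D-4 .
\]
The equation $a_1^*\psi_0=a_2^*\psi_1$ then reads
\[
 \psi_1=D\Bigl(\frac{\psi_0-\psi_{1,xx}-8u_x\psi_1}{4u_{xx}}\Bigr).
\]
So $A_1\psi_1=D^{-1}\psi_1$, which is the $u$-component of
$\Pi_{\lambda^2}\psi$, is local on the deformation.
\end{example}

\begin{example}[Schwarzian KdV]
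The equation $u_t=u_{xxx}-\frac32u_{xx}^2/u_x$ is bi-Hamiltonian with respect
to the operators of Sokolov and Dorfman \cite{DK},
\[
 A_1=u_xD^{-1}u_x,\qquad
 B=D^{-1}u_xD^{-1}u_xD^{-1}=\tfrac12u^2D^{-1}-uD^{-1}u+\tfrac12D^{-1}u^2 .
\]
Take $A_2=A_1+B$ and $X=(u_x,1,u,u^2)$. Then
$g_1g_2^{-1}=\operatorname{diag}(1,0,0,0)$ and $m=\lambda(\lambda-1)$. Again
there are $N$ local structures.
\end{example}

\begin{example}[Krichever--Novikov equation]
Let $u_t=f=u_{xxx}-\frac32u_{xx}^2/u_x+P(u)/u_x$, with $P$ a polynomial of
degree at most four, and let $f_5$ be the fifth-order symmetry. Carpentier
\cite{Ca} proved that this equation is bi-Hamiltonian with respect to
\[
 A_1=u_xD^{-1}u_x,\qquad
 A_2=A_2^0+fD^{-1}f+u_xD^{-1}f_5+f_5D^{-1}u_x,
\]
where $A_2^0$ is a local operator of order three. For $X=(u_x,f,f_5)$, the
matrix $g_1g_2^{-1}$ has a single nonzero entry, in position $(1,3)$. So
$m=\lambda^2$. No nonzero operator of the pencil is local, yet the deformation
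with $N$ sources has $N$ linearly independent compatible local Hamiltonian
structures. With two sources it is a local bi-Hamiltonian system.
\end{example}

\end{document}
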